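\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\mbp}{\mathbb{P}}
\newcommand{\mbe}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Occam's hammer: a union bound in one more dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Occam's hammer, due to Blanchard and Fleuret, turns confidence bounds for
fixed objects into a bound for an object drawn from a data-dependent
density. We prove it in full generality by applying the union bound to a
point drawn uniformly under the graph of that density. This region has
volume one whatever the data, so the varying size of the output needs no
treatment of its own. The argument also shows that the bad events need
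not be nested if the confidence level is allowed to depend on the height
of the point.
\end{abstract}

\section{Introduction}

Suppose that each object $h$ in a pool $\cH$ comes with a statement about
the data whose failure probability we can set at will. An algorithm looks
at the data and selects a subset of $\cH$, or more generally a density
$\theta$ on $\cH$. How should the individual levels be set so that an
object drawn from the output fails with probability at most $\delta$?
Occam's hammer \cite{BF06,BF07} answers this question. Its consequences
include a PAC-Bayes type bound for a single randomized classifier and the
false discovery rate (FDR) bound of Benjamini and Yekutieli \cite{BY01}.

If the output is a set of fixed volume, the union bound is enough. The
difficulty is that the volume may depend on the data. We know of two ways
of dealing with it. One is the integration by parts of \cite{BF06}, which
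reappears in \cite{BR08,RBWJ19}. The other converts $p$-values to
$e$-values \cite{WR22,XSF25}.

The purpose of this note is to show that the difficulty can be avoided.
A set $A$ has variable volume, but the cylinder $A\times(0,1/|A|)$ has
volume one, and so does the region under any probability density.
\emph{Every algorithm is therefore a constant volume algorithm on the
pool $\cH\times(0,\infty)$}, and the hammer follows from its easiest case.

Section~\ref{main} contains the proof and compares it with earlier ones.
Sections~\ref{appl} and~\ref{tight}, on applications and tightness, are
not needed for the proof.

\section{Main result}\label{main}

\subsection{Setting}

We observe a random variable $X$ with distribution $P$. The pool $\cH$ is
a measurable space with a reference measure $\mu$. We take $\mu$ to be
$\sigma$-finite, which loses no generality (see the Appendix). The
assumptions are those of \cite{BF06}.

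\medskip\noindent
{\bf Assumption A:} to each $h\in\cH$ and $a\in[0,1]$ is attached a
``bad event'' $\cB(h,a)$ with $P(\cB(h,a))\le a$. We have
$\cB(h,0)=\emptyset$, and $\ind{x\in\cB(h,a)}$ is measurable in $(x,h,a)$.

\medskip\noindent
{\bf Assumption A':} in addition, $\cB(h,a)\subset\cB(h,a')$ whenever
$a\le a'$.

\subsection{Warming up: the union bound}

The following is the union bound with the sum replaced by an integral.
It is essentially the constant volume case of \cite{BF06}.

\begin{proposition}\label{union}
Let $(\cZ,\lambda)$ be a $\sigma$-finite measure space and
$(C_z)_{z\in\cZ}$ a jointly measurable family of events. If, given $X$,
the random point $Z$ has density at most $1$ with respect to $\lambda$,
then
\[
\mbp[X\in C_Z]\le\int P(C_z)\,d\lambda(z).
\]
\end{proposition}
\begin{proof}
The left side is at most $\mbe\int\ind{X\in C_z}\,d\lambda(z)$, which is
the right side by Tonelli's theorem.
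\end{proof}

For the counting measure on a countable set, the condition on the density
is automatic, and this is Occam's razor.

\subsection{General case}

\begin{theorem}[Occam's hammer; Theorem 1 of \cite{BF06}]\label{hammer}
Assume {\bf (A')}. Let $\delta\in[0,1]$, let $\pi$ be a probability
density with respect to $\mu$, and let $\gamma$ be a probability
distribution on $(0,\infty)$. Set
\[
\beta(r)=\int_{(0,r]}u\,d\gamma(u),\qquad
\Delta(h,t)=\min\big(\delta\,\pi(h)\,\beta(1/t),\,1\big).
\]
Let $\theta_X$ be any probability density with respect to $\mu$ such that
$\theta_X(h)$ is measurable in $(X,h)$. If $X\sim P$ and $h$ is then drawn
with density $\theta_X$,
\[
\mbp\big[X\in\cB\big(h,\Delta(h,\theta_X(h))\big)\big]\le\delta .
\]
\end{theorem}

\begin{proof}
Given $X$, draw $(h,T)$ uniformly from the region
$\{(h,t):0<t<\theta_X(h)\}$. This region has volume $1$ for $d\mu\,dt$, so
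$(h,T)$ has density at most $1$, and $h$ has density $\theta_X$. By the
union bound,
\begin{equation}\label{lift}
\mbp\big[X\in\cB(h,\Delta(h,T))\big]
\le\int_{\cH}\int_0^\infty\Delta(h,t)\,dt\,d\mu(h).
\end{equation}
The right side is at most $\delta$, because
$\beta(1/t)=\int u\,\ind{t\le1/u}\,d\gamma(u)$ is a probability density in
$t$: it is a mixture of the uniform densities on $(0,1/u]$. Finally,
$T<\theta_X(h)$ and $\Delta(h,\cdot)$ is nonincreasing, so replacing $T$
by $\theta_X(h)$ only shrinks the bad event.
\end{proof}

\noindent{\bf Comments.} The two priors of the hammer make up a single
prior density $\pi(h)\beta(1/t)$ on $\cH\times(0,\infty)$. The level is
$\delta$ times this prior, just as in the razor. The formula for $\beta$
is a way of writing down a nonincreasing density in $t$, namely
Khinchine's representation as a mixture of uniforms \cite{Khi38}.

Inequality \eqref{lift} used neither nestedness nor the form of $\Delta$.
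It holds under {\bf (A)} alone, for every measurable $\Delta$ with values
in $[0,1]$. To use it in practice, take $T=W\theta_X(h)$ with $W$
independent and uniform on $(0,1)$.

\medskip\noindent
{\bf Comparison with earlier proofs.} Sampling under the graph of a
density is the classical device behind rejection sampling
\cite[Section II.3]{Dev86}. Our contribution is to use it to reduce the
hammer to the union bound.

$\bullet$ The proof in \cite{BF06} is the closest to ours. It inserts the
identity $\theta=\int_{1/\theta}^\infty y^{-2}\,dy$ into the failure
probability, reorders and bounds a triple integral, and evaluates
$\int y^{-2}\beta(y)\,dy$ by a further exchange of integrals. The same
computation underlies \cite[Lemma 3.2(iii)]{BR08} and
\cite[Lemma 1(c)]{RBWJ19}. Our proof is related to it: writing out every
probability as an integral and substituting $y=1/t$ leads back to those
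integrals. The gain is that this computation is no longer needed. There is
no kernel to find, the only functions integrated explicitly are constants
over intervals, and the general case adds no estimate to the constant
volume case other than an inclusion of events.

$\bullet$ Wang and Ramdas \cite[Section 6.5]{WR22} recover the FDR
consequence of the hammer from the e-BH procedure; see also
\cite[Remark 30]{XSF25}. Once $e$-values are available, this argument is
very short. To obtain them in the setting of Theorem~\ref{hammer}, one
turns the bad events into $p$-values, builds a calibrator from a
generalized inverse of $\beta$ (which may have jumps and flat parts),
checks its integral, and applies stochastic domination. We need none of
these steps.

$\bullet$ For $p$-values, the fact that the argument of $\beta$ may be
divided by an independent uniform variable is due to Xu and Ramdas
\cite[Lemma 1]{XR23}. It appears there as a strengthening of the
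deterministic bound. Here the randomized bound \eqref{lift} comes first,
because it is the easier statement. We also make no claim to level
functions that are not of product form: as we recall it, the appendix of
\cite{BF07} already allows them in the monotone case.

\section{Applications}\label{appl}

Both applications in \cite{BF06} can be read directly from \eqref{lift}.

\subsection{Randomized classifiers}

Let $X$ be an i.i.d.\ sample of size $n\ge2$, let $\cH$ be a set of
classifiers, and let $\mu$ be a probability measure. Write $\cE(h)$ and
$\widehat\cE(h)$ for the true and empirical errors, assumed jointly
measurable. Let $D_+(q\|p)$ be the Kullback--Leibler divergence between
Bernoulli distributions if $q<p$, and $0$ otherwise. Chernoff's bound
states that
\[
\cB(h,a)=\big\{nD_+(\widehat\cE(h)\|\cE(h))>\log(1/a)\big\}
\]
has probability at most $a$. The function
$g(t)=n^{-1}\min(1,t^{-n/(n-1)})$ has integral $1/n+(n-1)/n=1$ on
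$(0,\infty)$. Taking $\Delta(h,t)=\delta g(t)$ in \eqref{lift} gives, with
probability at least $1-\delta$,
\[
D_+(\widehat\cE(h)\|\cE(h))
\le\frac{\log(n/\delta)}{n}+\frac{\log_+\big(W\theta_X(h)\big)}{n-1}.
\]
Bounding $W$ by $1$ yields Proposition 3 of \cite{BF06}.

\subsection{Multiple testing}

Let $\cH$ be a finite set of null hypotheses, $\mu$ the counting measure,
and $\cH_0$ the set of true nulls. Each hypothesis has a nested family of
tests, which never reject at level $0$. Let $\cB(h,a)$ be the rejection
region at level $a$ if $h\in\cH_0$, and the empty set otherwise.

Consider a procedure $A_X$ all of whose members $h$ are rejected at level
$\min(\alpha\pi(h)\beta(|A_X|),1)$, for instance the step-up procedure.
Let $\theta_X$ be uniform on $A_X$, or on $\cH$ if $A_X$ is empty, and put
\[
\Delta(h,t)=\ind{h\in\cH_0}\min(\alpha\pi(h)\beta(1/t),1).
\]
If $h\in A_X\cap\cH_0$, then $1/T>|A_X|$, so $X\in\cB(h,\Delta(h,T))$.
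Hence \eqref{lift} gives
\[
\mathrm{FDR}=\mbp[h\in A_X\cap\cH_0]\le\alpha\,\pi(\cH_0).
\]
The bound of \cite{BY01} is the case where $\pi$ is uniform and
$\gamma(\{i\})$ is proportional to $1/i$ on $\{1,\dots,|\cH|\}$.

\section{Tightness}\label{tight}

The proof has two steps, a union bound and an appeal to nestedness. The
next statement shows that together they can be lossless, and that
nestedness is really needed to pass from $T$ to $\theta_X(h)$. Part (a) is
a variant of the circle example of \cite{BF06}. The proof is in the
Appendix.

\begin{proposition}\label{sharp}
Let $\cH$ be the circle of length one with Lebesgue measure, let
$\pi\equiv1$, and let $\delta\in(0,1)$.

(a) For every $\gamma$ on $(0,1]$ there is an instance of
Theorem~\ref{hammer} whose failure probability is exactly $\delta$.

(b) If {\bf (A')} is weakened to {\bf (A)}, the failure probability in
Theorem~\ref{hammer} can equal $1$.
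\end{proposition}

\section{Conclusion}

Occam's hammer is the union bound on $\cH\times(0,\infty)$, with a prior
that is nonincreasing in the second coordinate. The added coordinate makes
the volume of the output constant, and nestedness allows it to be removed
from the final statement.

\section{Appendix -- remaining proofs}

{\bf Reference measures that are not $\sigma$-finite.}
The measure $\mu$ is always $\sigma$-finite on $\cH_+=\{\pi>0\}$, because
$\mu(\pi>1/k)\le k$. Outside $\cH_+$ the level in Theorem~\ref{hammer} is
$0$ and the bad event is empty. Replace $\cH\setminus\cH_+$ by one point
$*$ of measure $1$, with $\pi(*)=0$, $\cB(*,\cdot)=\emptyset$ and
$\theta_X(*)=1-\int_{\cH_+}\theta_X\,d\mu$. The new reference measure is
$\sigma$-finite, all the assumptions still hold, and the failure
probability is unchanged. \qed

\medskip\noindent
{\bf Proof of Proposition \ref{sharp}.}
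(a) Let $X=(\xi,U)$, with $\xi$ uniform on the circle and $U\sim\gamma$
independent of $\xi$. Put $\cB(h,0)=\emptyset$ and, for $a>0$,
\[
\cB(h,a)=\big\{h\in[\xi,\xi+\delta U]\ \text{ and }\ \delta\beta(U)\le a\big\}.
\]
These events are nested. For $a\ge0$, the set
$I_a=\{u>0:\delta\beta(u)\le a\}$ is an initial segment of $(0,\infty)$,
so by monotone convergence
\[
\delta\int_{I_a}u\,d\gamma(u)=\sup_{u\in I_a}\delta\beta(u)\le a
\qquad(\sup\emptyset=0).
\]
For $a>0$ the left side is $P(\cB(h,a))$, which proves {\bf (A')}. For
$a=0$ the display shows that $\beta(U)>0$ almost surely. Let $\theta_X$ be
uniform on the arc $[\xi,\xi+U]$. The level of the drawn point is then
$\delta\beta(U)$, so almost surely it fails exactly when it lies in
$[\xi,\xi+\delta U]$. This has probability $\delta$.

(b) Let both $P$ and $\gamma$ be uniform on $(0,1]$, so that
$\beta(x)=x^2/2$ there. The event
$\cB(h,a)=\{x\in(0,1]:\delta x^2/2=a\}$ has at most one point and is empty
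for $a=0$, so {\bf (A)} holds. Let $\theta_X$ be uniform on the arc
$[0,X]$. The level of the drawn point is $\delta X^2/2$, so it always
fails. \qed

\end{document}
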